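# Fibred sites via covering spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a presheaf of groupoids on a small site $\mathcal C$. Jardine proved that simplicial presheaves on the fibred site $\mathcal C/G$ have the same homotopy category as simplicial presheaves over $BG^{op}$. He deduced that the unstable and stable homotopy categories of $\mathcal C/G$ depend only on the local homotopy type of $G$. We prove both theorems directly from the definition of a local weak equivalence, over an arbitrary small site. The first follows from path lifting in a covering space. The second follows, independently of the first, from a computation with one ordinary colimit.

## 1. Results and earlier proofs

The site $\mathcal C/G$ has objects $(U,x)$, where $U\in\mathcal C$ and $x$ is an object of $G(U)$. An arrow $(V,x')\to(U,x)$ is a pair $(\alpha\colon V\to U,\ a\colon x'\to\alpha^*x)$. The covering sieves are the inverse images of the covering sieves of $\mathcal C$.

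Call an adjunction between categories with weak equivalences a *strong equivalence* if both functors preserve and reflect weak equivalences, and the unit and counit are weak equivalences at every object. Such an adjunction descends to an adjoint equivalence of homotopy categories. The induced functors are the total derived functors for any model structures with these weak equivalences, because fibrant or cofibrant replacement changes their values only by a natural weak equivalence.

**Theorem A.** *For every presheaf of groupoids $G$ on a small site $\mathcal C$, the pullback and homotopy colimit functors*
$$\operatorname{pb}\colon s\mathrm{Pre}(\mathcal C)/BG^{op}\rightleftarrows s\mathrm{Pre}(\mathcal C/G)\colon\operatorname{hocolim}$$
*form a strong equivalence for the local weak equivalences.*

**Theorem B.** *Let $f\colon G\to H$ be a map of presheaves of groupoids such that $Bf$ is a local weak equivalence. Restriction $f^*$ along $\mathcal C/G\to\mathcal C/H$ and its left adjoint $f_!$ form a strong equivalence*

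1. *for simplicial presheaves and for pointed simplicial presheaves, with the local weak equivalences;*
2. *for presheaves of spectra and for presheaves of symmetric spectra, with the stable equivalences.*

Theorem A gives [J, Theorem 30]. Theorem B gives [J, Theorem 41] and [J, Corollaries 32, 37 and 44]. Together these are all five equivalences announced in the introduction of [J]. We use the arXiv numbering. Jardine writes $f_*$ for our $f^*$, and $f^*$ or $\tilde f^*$ for our $f_!$.

### Earlier proofs

Jardine's proof of Theorem A uses $\mathrm{Ex}^\infty$, the lifting characterization of local trivial fibrations, Quillen's Theorem B, properness of the local model structure, and the diagonal theorem for bisimplicial presheaves. To deduce homotopy invariance, he compares $BG$ with $BG^{op}$, constructs projective model structures, and follows the derived units and counits through the pointed and stable categories.

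On the one-point site, Theorem A goes back for groups to Dror, Dwyer and Kan [DDK]. Heuts and Moerdijk [HM] treat all small categories using the covariant model structure. Marty [M, Proposition 2.14] obtains an equivalence for presheaves without a topology by resolving objects by representables. One can also approach Theorem A through the slice theorem for presheaf $\infty$-categories [L, Corollary 5.1.6.12], followed by a comparison of topologies; see [B, §2.2] for a recent account of slices. That route also requires hypercompletion and a comparison with the simplicial models.

The shortest earlier route to Theorem B that I know first shows that $f$ induces an equivalence of categories of sheaves. This is due to Hovey [Ho, Theorem 3.2] in an affine setting and to Hollander [H2, §4]. It is also an instance of the comparison lemma for sites [St, Tag 03A0]. One then uses the theorem of Joyal and Jardine that local homotopy theory depends only on the category of sheaves, together with its stable versions. The fact that $f_!$ need not be derived is not in [J], but it can be extracted from this route.

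### What is new

The contribution is the proof, which uses none of the theorems just listed. Each of Theorems A and B is reduced to two direct checks.

| | Preserves and reflects weak equivalences | The one map to compute |
|---|---|---|
| A | $\operatorname{pb}$, by path lifting | the counit, a projection with contractible fibre |
| B | $f^*$, by inspection | the unit, which is locally bijective |

We never resolve an object, factor a map, glue sections or construct a model structure. Beyond the definitions and the two-out-of-three property, we need only elementary topology, chiefly covering spaces and the fact that a compact subset of a CW complex lies in a finite subcomplex.

The formulas for the adjunction in §3 are Jardine's, and simplicial coverings are classical [GZ]. The computation of the unit in §4 is a presheaf-level relative of the comparison lemma.

## 2. Preliminaries

All our classes of weak equivalences contain the isomorphisms and satisfy two-out-of-three.

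**Lemma 1.** *An adjunction $L\dashv R$ is a strong equivalence if $R$ preserves and reflects weak equivalences and the unit $\eta$ is a weak equivalence. Dually, it is a strong equivalence if $L$ preserves and reflects weak equivalences and the counit $\varepsilon$ is a weak equivalence.*

*Proof.* By naturality of $\eta$, a map $g$ is a weak equivalence if and only if $RLg$ is, hence if and only if $Lg$ is. The identity $R\varepsilon\circ\eta R=1$ shows that $R\varepsilon$, and therefore $\varepsilon$, is a weak equivalence. ∎

### Local weak equivalences

On any site, a statement about sections over $U$ holds *locally* if it holds after restriction along every member of some covering sieve of $U$. By the axioms for a topology, finitely many statements that hold locally do so simultaneously, and "locally locally" implies "locally".

A map of presheaves of sets is *locally bijective* if every section of the target locally has a preimage, and any two sections with the same image are locally equal. This is the elementwise way of saying that it induces an isomorphism of associated sheaves.

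Homotopy groups and the fundamental groupoid $\Pi$ of a simplicial set are those of its realization, with vertices as base points. We apply them to simplicial presheaves sectionwise. A map $g\colon Y\to Z$ is a *local weak equivalence* [J1] if the following maps are locally bijective:

- $\pi_0Y\to\pi_0Z$;
- $\pi_n(Y,y)\to\pi_n(Z,gy)$, on the site over $U$, for all $U$, all vertices $y\in Y(U)$ and all $n\ge1$.

Weak equivalences of pointed objects, or of objects over a base, are those of the underlying simplicial presheaves.

**Lemma 2.** *A map $g\colon Y\to Z$ is a local weak equivalence if and only if, for every $U$ and all vertices $y,y'\in Y(U)$:*

- **(W0)** *every vertex of $Z(U)$ is locally joined by a path to a vertex in the image of $g$;*
- **(W1)** *$\Pi Y(y,y')\to\Pi Z(gy,gy')$ is locally bijective;*
- **(W2)** *$\pi_n(Y,y)\to\pi_n(Z,gy)$ is locally bijective for $n\ge2$.*

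Since $U$, $y$ and $y'$ are arbitrary, it suffices to test (W1) and (W2) on sections over $U$ itself. We always do so.

*Proof.* Condition (W0) is local surjectivity on $\pi_0$. Condition (W1) gives local injectivity on $\pi_0$ and, for $y=y'$, the condition on $\pi_1$.

Conversely, let $g$ be a local weak equivalence. There is nothing to test in (W1) unless $gy$ and $gy'$ are joined by a path. In that case there is locally a path $\omega$ from $y$ to $y'$. Composition with $\omega$ and $g\omega$ identifies the map in (W1) with $\pi_1(Y,y)\to\pi_1(Z,gy)$. ∎

### Presheaves on the fibred site

Put $\Gamma=G^{op}$. Every arrow of $\mathcal C/G$ factors uniquely as $(\alpha,1)(1,a)$. Hence a presheaf $X$ on $\mathcal C/G$ is a family of covariant functors $X(U,-)$ on the groupoids $\Gamma(U)$, together with restriction maps $X(U,x)\to X(V,\alpha^*x)$ that are functorial in $\alpha$ and natural in $x$. We write $a\cdot s$ for the action of an arrow $a$ of $\Gamma(U)$.

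The same factorization shows that the covering sieves of $(U,x)$ are generated by the arrows $(\alpha,1)$, with $\alpha$ running through a covering sieve of $U$. Thus, for statements stable under restriction:

> **(∗)** "Locally over $(U,x)$" means "locally over $U$", with $x$ restricted along with the other data.

## 3. Proof of Theorem A

Write $h=\operatorname{hocolim}$ and $P=\operatorname{pb}$, and denote every structure map to $B\Gamma$ by $q$. Given a simplex $\sigma=(\sigma_0\to\dots\to\sigma_n)$ of $B\Gamma(U)$ and a simplicial operator $\theta\colon[m]\to[n]$, let $t\colon\sigma_0\to\sigma_{\theta(0)}$ be the composite arrow in $\sigma$. By definition,
$$hX(U)_n=\{(\sigma,s): \sigma\in B\Gamma(U)_n,\ s\in X(U,\sigma_0)_n\},\qquad \theta^*(\sigma,s)=(\theta^*\sigma,\ t\cdot\theta^*s),$$
and
$$PY(U,x)=Y(U)\times_{B\Gamma(U)}B(\Gamma(U)/x).$$

A simplex of $PY(U,x)$ is a simplex $y$ of $Y(U)$, say with $qy=\sigma$, together with compatible arrows $\gamma_i\colon\sigma_i\to x$. Since $\Gamma(U)$ is a groupoid, *any one $\gamma_i$ may be chosen freely, and it determines the others*. We record the simplex as $(y,\gamma)$ with $\gamma=\gamma_0$. Then
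$$\theta^*(y,\gamma)=(\theta^*y,\gamma t^{-1}),\qquad a\cdot(y,\gamma)=(y,a\gamma).$$

**The adjunction.** Since $(y,\gamma)=\gamma\cdot(y,1)$, an equivariant map $PY\to X$ has the form $(y,\gamma)\mapsto\gamma\cdot s(y)$ for unique elements $s(y)\in X(U,\sigma_0)_n$. A map $Y\to hX$ over $B\Gamma$ has the form $y\mapsto(qy,s(y))$, for the same kind of data. Either map is simplicial exactly when $s(\theta^*y)=t\cdot\theta^*s(y)$. Either commutes with restrictions exactly when $s$ does. So $P\dashv h$, with counit $((\sigma,s),\gamma)\mapsto\gamma\cdot s$.

**Step 1. The counit is a weak equivalence.** The counit and the projection to $B(\Gamma(U)/x)$ give a simplicial map
$$PhX(U,x)\longrightarrow X(U,x)\times B(\Gamma(U)/x),\qquad((\sigma,s),\gamma)\longmapsto(\gamma\cdot s,\ (\sigma,\gamma)).$$
It is bijective because $\gamma$ is invertible. The second factor is contractible because $\Gamma(U)/x$ has a terminal object. So the counit is a weak equivalence in every section.

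**Step 2. $P$ preserves and reflects local weak equivalences.** By the italicized observation, a simplex of $Y(U)$ has exactly one lift to $PY(U,x)$ once a lift of any one of its vertices is prescribed. This says that $PY(U,x)\to Y(U)$ is a simplicial covering. Its realization is therefore a covering space, possibly with empty fibres [GZ, Appendix I].

A path class $\omega\colon y\to y'$ has an image $q\omega$ in $\Pi B\Gamma(U)=\Gamma(U)$. Its lift starting at $(y,\gamma)$ ends at $(y',\gamma\,(q\omega)^{-1})$. Indeed, this holds for edges by the formula for $\theta^*$, and edges generate $\Pi$. By the lifting properties of a covering space, the projection induces bijections
$$\pi_n\big(PY(U,x),(y,\gamma)\big)\cong\pi_n\big(Y(U),y\big)\qquad(n\ge2),\tag{1}$$
$$\Pi PY(U,x)\big((y,\gamma),(y',\gamma')\big)\cong\{\omega\in\Pi Y(U)(y,y') : q\omega=\gamma'^{-1}\gamma\}.\tag{2}$$
They are natural in $Y$ and commute with restrictions.

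Let $g\colon Y\to Z$ be a map over $B\Gamma$. By (∗), "locally" has the same meaning for $g$ and for $Pg$. We show that each condition of Lemma 2 holds for $g$ if and only if it holds for $Pg$.

- **(W0).** A path from $z$ to $gy$ lifts to a path from any given $(z,\gamma)$ to some vertex $(gy,\gamma')=Pg(y,\gamma')$. Conversely, take $x=qz$. A path from $(z,1)$ to the image of $Pg$ projects to a path from $z$ to the image of $g$.

- **(W1).** The map $\Pi Y(y,y')\to\Pi Z(gy,gy')$ commutes with $q$. So it is locally bijective exactly when it is so on the classes lying over each arrow $\delta\colon qy\to qy'$. By (2), the condition for $Pg$ at $(y,\gamma),(y',\gamma')$ is this condition for $\delta=\gamma'^{-1}\gamma$. Every $\delta$ occurs: take $x=qy'$, $\gamma=\delta$ and $\gamma'=1$.

- **(W2).** By (1), the condition for $Pg$ at $(y,\gamma)$ is the condition for $g$ at $y$. Every $y$ occurs: take $x=qy$ and $\gamma=1$.

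Steps 1 and 2 and Lemma 1 prove Theorem A. ∎

## 4. Proof of Theorem B(1)

We need the standard fact that local isomorphisms are local weak equivalences [J1]. Here is a direct proof.

**Lemma 3.** *A map $g\colon Y\to Z$ of simplicial presheaves that is locally bijective in each degree is a local weak equivalence.*

*Proof.* Let $K\subset Y(U)$ and $L\subset Z(U)$ be finite subcomplexes with $gK\subset L$. For $V\to U$ in a suitable covering sieve, there is a simplicial map $l\colon L\to Y(V)$ such that $gl$ and $lg|_K$ are the restriction maps. To construct it, choose local preimages of the finitely many nondegenerate simplices of $L$. The face relations and the condition on $K$ are finitely many equations. They hold after applying $g$, so they hold locally.

By compactness, every vertex, path, sphere or homotopy lies in a finite subcomplex. For the surjectivity statements in Lemma 2, let $K$ consist of the base points, let $L$ also contain a representative of the given class, and apply $l$. For the injectivity statements, let $K$ contain the two representatives, let $L$ also contain a homotopy between their images, and apply $l$. ∎

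Put $\Gamma'=H^{op}$. Since $\Pi BG=G$, conditions (W0) and (W1) for $Bf$ give the following familiar properties (compare [H1]). They are unchanged on passing to opposite groupoids.

- **(E0)** Every object of $\Gamma'(U)$ is locally isomorphic to one of the form $fx$.
- **(E1)** Each map $\Gamma(x,x')\to\Gamma'(fx,fx')$ is locally bijective.

**The adjunction.** We have $f^*Z(U,x)=Z(U,fx)$. For presheaves with values in any cocomplete category, put
$$f_!X(U,z)=\operatorname*{colim}_{(x,\ \beta\colon fx\to z)}X(U,x).\tag{3}$$
This is the ordinary left Kan extension along $\Gamma(U)\to\Gamma'(U)$, with restriction maps induced by those of $X$, $\Gamma$ and $\Gamma'$. A map $\psi\colon X\to f^*Z$ corresponds to the map $f_!X\to Z$ whose component at $(x,\beta)$ is $\beta\cdot\psi$. One recovers $\psi$ from the components at $(x,1)$. Both constructions respect restrictions, so $f_!\dashv f^*$.

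**Step 1. $f^*$ preserves and reflects locally bijective maps and local weak equivalences.** Each property says that certain data over an object locally satisfy a certain conclusion. By (∗), the requirement on $f^*g$ at $(U,x)$ is identical to the requirement on $g$ at $(U,fx)$. This proves preservation.

For reflection, start with data over any $(U,z)$. By (E0), they restrict along a cover to objects isomorphic to ones of the form $(V,fx)$. The conclusion holds locally over each of these, and hence locally over $(U,z)$.

**Step 2. The unit is a weak equivalence.** A simplex of (3) is a class $[x,\beta,s]$, with $s$ a simplex of $X(U,x)$. Since $\Gamma(U)$ is a groupoid, the relation defining the colimit is already an equivalence relation:
$$[x,\beta,s]=[x',\beta',s']\iff \beta=\beta'f(a)\text{ and }s'=a\cdot s\text{ for some }a\colon x\to x'.$$
The unit $X(U,x)\to f_!X(U,fx)$ is $s\mapsto[x,1,s]$. It is locally bijective, by (E1):

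- Given $[x',\beta,s']$ with $\beta\colon fx'\to fx$, locally $\beta=f(a)$. Then $[x',\beta,s']=[x,1,a\cdot s']$.
- If $[x,1,s]=[x,1,s']$, then $s'=a\cdot s$ with $f(a)=1$. Locally $a=1$, and then $s=s'$.

The pointed colimit is obtained by adjoining a base point and identifying all the classes $[x,\beta,*]$ with it. The other classes are unchanged, because arrows act by pointed bijections. The base point has exactly one preimage under the unit, and the two arguments above apply to every other class. So the pointed unit is also locally bijective.

In both cases the unit is a local weak equivalence by Lemma 3. Steps 1 and 2 and Lemma 1 prove Theorem B(1). ∎

## 5. Proof of Theorem B(2)

Colimits of spectra and of symmetric spectra are formed levelwise. So the adjunction given by (3) is, in each level, the pointed adjunction of §4. It is therefore a strong equivalence for the *level equivalences*, that is, the maps that are local weak equivalences in every level. In particular, its unit is a stable equivalence. By Lemma 1, it remains to check that $f^*$ preserves and reflects stable equivalences.

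**Spectra.** A stable equivalence is a map that is locally bijective on all presheaves of stable homotopy groups $\pi_k^s$ [J2]. These presheaves are formed sectionwise, so $\pi_k^sf^*E=f^*\pi_k^sE$. Step 1 of §4 gives the claim.

**Symmetric spectra.** We recall the definition. Let $\Omega K$ be the singular complex of the loop space of $|K|$, applied sectionwise. Call $W$ an *$\Omega$-spectrum* if every map $W^n\to\Omega W^{n+1}$ is a local weak equivalence. This property is invariant under level equivalence, since $\Omega$ shifts homotopy groups and so preserves local weak equivalences. Write $[-,-]$ for morphisms in the level homotopy category. A map $E\to F$ is a *stable equivalence* if $[F,W]\to[E,W]$ is bijective for every $\Omega$-spectrum $W$.

(In [J3], following [HSS], the definition is phrased with function complexes into injective $\Omega$-spectra. The two forms agree in the usual way. Every $\Omega$-spectrum is level equivalent to an injective one $W$. For a simplicial set $K$, the cotensor $W^K$ is again an injective $\Omega$-spectrum, and $[E,W^K]$ is the set of homotopy classes of maps $K\to\mathbf{hom}(E,W)$.)

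We have seen that $f^*$ is an equivalence of level homotopy categories. It commutes with $\Omega$, so by Step 1 of §4, $W$ is an $\Omega$-spectrum if and only if $f^*W$ is. The equivalence therefore matches the $\Omega$-spectra on the two sites, and hence matches the stable equivalences. ∎

## References

- **[B]** C. Bass, *Geometric categories and sheaves on topoi*, arXiv:2605.02115.
- **[DDK]** E. Dror, W. G. Dwyer and D. M. Kan, *Equivariant maps which are self homotopy equivalences*, Proc. Amer. Math. Soc. 80 (1980), 670–672.
- **[GZ]** P. Gabriel and M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.
- **[H1]** S. Hollander, *A homotopy theory for stacks*, arXiv:math/0110247.
- **[H2]** S. Hollander, *Descent for quasi-coherent sheaves on stacks*, arXiv:0708.2475.
- **[HM]** G. Heuts and I. Moerdijk, *Left fibrations and homotopy colimits*, arXiv:1308.0704.
- **[Ho]** M. Hovey, *Morita theory for Hopf algebroids and presheaves of groupoids*, arXiv:math/0105137.
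- **[HSS]** M. Hovey, B. Shipley and J. Smith, *Symmetric spectra*, J. Amer. Math. Soc. 13 (2000), 149–208.
- **[J]** J. F. Jardine, *Fibred sites and stack cohomology*, arXiv:math/0406483.
- **[J1]** J. F. Jardine, *Simplicial presheaves*, J. Pure Appl. Algebra 47 (1987), 35–87.
- **[J2]** J. F. Jardine, *Stable homotopy theory of simplicial presheaves*, Canad. J. Math. 39 (1987), 733–747.
- **[J3]** J. F. Jardine, *Presheaves of symmetric spectra*, J. Pure Appl. Algebra 150 (2000), 137–154.
- **[L]** J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton University Press, 2009.
- **[M]** F. Marty, *Smoothness in relative geometry*, arXiv:0812.1152.
- **[St]** The Stacks Project Authors, *The Stacks Project*.
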